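\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\So}{\mathbb{S}_0}
\newcommand{\Id}{\mathbb{I}_d}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ps}{P_\sigma}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}

\title[Strong solutions for the Beris--Edwards model]
{A short proof of local strong solvability for the Beris--Edwards model
with homogeneous Dirichlet boundary conditions}
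\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Abels, Dolzmann and Liu that the
Beris--Edwards system with $Q$-dependent viscosity and homogeneous Dirichlet
conditions has a unique local strong solution for initial data in
$H^1\times H^2$. The linearized operator is shown to satisfy a G{\aa}rding
inequality in the Gelfand triple whose pivot space is the space of initial
data. Lions' theorem then produces strong solutions of the linearized system
directly, and a contraction argument completes the proof. Elliptic regularity
is needed only for the Laplace and Stokes operators with constant coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The model of Beris and Edwards~\cite{BE} describes a flowing nematic liquid
crystal by a velocity $u$, a pressure $p$ and an order parameter $Q$. The
latter takes values in the space $\So$ of symmetric traceless $d\times d$
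matrices.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with $C^3$
boundary. Fix $\lambda,\Gamma>0$, $a,b,c\in\R$ and a positive function
$\nu\in C^2(\R^{d\times d})$. We write $[B,C]=BC-CB$ and denote the symmetric
and skew-symmetric parts of $\nabla u$ by $D(u)$ and $W(u)$. In the absence of
flow alignment, the equations in $(0,T)\times\Omega$ are
\begin{equation}\label{system}
\begin{split}
\p_tu+(u\cdot\nabla)u+\nabla p
 &=\diverg\bigl(\nu(Q)D(u)+[Q,\Delta Q]-\lambda\nabla Q\odot\nabla Q\bigr),\\
\diverg u&=0,\\
\p_tQ+(u\cdot\nabla)Q-[W(u),Q]&=\Gamma\bigl(\lambda\Delta Q+L(Q)\bigr),
\end{split}
\end{equation}
where $(\nabla Q\odot\nabla R)_{ij}=\p_iQ:\p_jR$ and
\[
L(Q)=-aQ+b\Bigl(Q^2-\frac1d\tr(Q^2)\Id\Bigr)-c\tr(Q^2)Q .
\]
They are supplemented by
\begin{equation}\label{data}
(u,Q)|_{t=0}=(u_0,Q_0)\ \text{ in }\Omega,\qquad
(u,Q)=(0,0)\ \text{ on }(0,T)\times\p\Omega .
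\end{equation}

Paicu and Zarnescu~\cite{PZ11,PZ12} studied the model in the whole space and
observed that the coupling terms of highest order cancel in the energy
estimates for derivatives. For bounded domains, Abels, Dolzmann and Liu
constructed solutions with additional time regularity in~\cite{ADL14}, and they
proved Theorem~\ref{main} below in~\cite{ADL16}. To solve the linearized
system, they add $\varepsilon\Delta^2Q$ to the equation for $Q$ and treat the
resulting problem by an auxiliary fixed-point argument, which relies on maximal
regularity for a fourth-order equation and for the Stokes system with variable
viscosity. They then derive weighted estimates uniform in $\varepsilon$ and
pass to the limit.

Later work includes flow alignment, in different settings. Liu and
Wang~\cite{LW} obtain spatial regularity, for initial data subject to a
compatibility condition, by eliminating the third derivatives of $Q$ and
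applying Solonnikov's theory of generalized Stokes systems. For constant
viscosity and a Neumann condition on $Q$, Hieber, Hussein and Wrona~\cite{HHW}
prove maximal $L^p$-regularity in $L^2\times H^1$ for the coupled linear
operator; see also~\cite{BHR}. Barbera, Georgiev, Murata and
Shibata~\cite{BGMS} treat $H^1\times H^2$ data in the whole space and in the
half-space, again with a Neumann condition, by means of Yosida approximations
and uniform estimates.

The purpose of this note is to prove the result of~\cite{ADL16} without
regularizing the equations and without any regularity theory for systems with
variable coefficients.

\begin{theorem}[Abels, Dolzmann and Liu]\label{main}
Let $u_0\in H^1_{0,\sigma}(\Omega)$ and
$Q_0\in H^2(\Omega;\So)\cap H^1_0(\Omega;\So)$. Then there is $T>0$ such that
\eqref{system}--\eqref{data} has exactly one solution $(u,Q)$ with
\begin{equation}\label{class}
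\begin{split}
u&\in H^1(0,T;L^2_\sigma(\Omega))\cap L^2(0,T;H^2(\Omega;\R^d)),\\
Q&\in H^1(0,T;H^1_0(\Omega;\So))\cap L^2(0,T;H^3(\Omega;\So)).
\end{split}
\end{equation}
\end{theorem}

In~\cite{ADL16} it is assumed in addition that $\p\Omega$ is of class $C^4$,
that $a,b,c>0$, and that $\nu$ lies between two positive constants. These
assumptions will not be needed.

The idea of the proof is as follows. We write the system as
$\p_tz+\cL(z)z=0$ for $z=(u,Q)$ and test the linear operator $\cL(z_0)$ against
the decoupled operator $A=\operatorname{diag}(-\Ps\Delta,-\Delta)$. Up to
compact terms the result is positive. This is precisely the coercivity required
by Lions' existence theorem, provided that the space of initial data is taken
as the pivot space. With this choice the variational solution \emph{is} the
strong solution, so no regularity remains to be proved. Since the error terms
only have to be compact, a single product inequality replaces the term-by-term
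interpolation estimates of~\cite{ADL16}. The same inequality controls the
nonlinear terms.

Several ingredients are borrowed. The solution space, with its condition
$\Delta Q|_{\p\Omega}=0$, the freezing of coefficients at the initial value,
and the orthogonality of $\diverg[Q_0,\Delta Q]$ to gradients are
from~\cite{ADL16}. The cancellation is that of~\cite{PZ11,PZ12,ADL16}. Lions'
theorem is used in~\cite{ADL14,LW} at the level of the basic energy, one
derivative lower than here. Testing one elliptic operator against another goes
back to Ladyzhenskaya and to Sobolevski\u{\i}~\cite{Sob}. Lorca and
Boldrini~\cite{LB} handled a variable viscosity by treating the Helmholtz
pressure of $\Delta u$ as a term of lower order. The contraction argument
follows Cl\'ement and Li~\cite{CL} and is given in full.

Section~\ref{prelim} lists the classical facts that we quote and proves two
identities. The linear theory is in Section~\ref{linear}, the nonlinear
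estimate in Section~\ref{nonlinear}, and the proof of Theorem~\ref{main} in
Section~\ref{proof}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Repeated indices are summed. We use the conventions $B:C=B_{ij}C_{ij}$,
$(\nabla v)_{ij}=\p_jv_i$, $(\diverg F)_i=\p_jF_{ij}$ and
$(v\otimes u)_{ij}=v_iu_j$. The inner product of $L^2(\Omega)$, for scalar,
vector or tensor fields, is $(\cdot,\cdot)$. The space of bounded linear maps
from $X$ to $Y$ is $\mathcal B(X,Y)$.

\subsection{Function spaces}
Let $L^2_\sigma$ be the $L^2$-closure of the divergence-free fields in
$C_0^\infty(\Omega;\R^d)$, and let $\Ps$ be the orthogonal projection onto it.
This space contains $H^1_{0,\sigma}=\{v\in H^1_0:\diverg v=0\}$, and its
orthogonal complement is $\{\nabla q:q\in H^1\}$. The maps
\begin{equation}\label{elliptic}
-\Ps\Delta\colon H^2\cap H^1_{0,\sigma}\to L^2_\sigma,\qquad
-\Delta\colon H^{k+2}\cap H^1_0\to H^k\quad(k=0,1)
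\end{equation}
are isomorphisms. For these facts see~\cite[Chapter~I, \S\S1--2]{Temam}
and~\cite[Theorems~8.12 and~8.13]{GT}.

We work with three spaces $\EE\subset\VV\subset\HH$ of pairs $y=(v,R)$, where
$R$ is $\So$-valued:
\begin{align*}
\HH&=L^2_\sigma\times H^1_0,\\
\VV&=H^1_{0,\sigma}\times(H^2\cap H^1_0),\\
\EE&=(H^2\cap H^1_{0,\sigma})\times\{R\in H^3\cap H^1_0:\Delta R\in H^1_0\}.
\end{align*}
Their Hilbert norms are given by
\begin{gather*}
\|y\|_\HH^2=\|v\|_{L^2}^2+\|\nabla R\|_{L^2}^2,\qquad
\|y\|_\VV^2=\|\nabla v\|_{L^2}^2+\|\Delta R\|_{L^2}^2,\\
\|y\|_\EE^2=\|\Ps\Delta v\|_{L^2}^2+\|\nabla\Delta R\|_{L^2}^2 .
\end{gather*}
By~\eqref{elliptic} and Poincar\'e's inequality, these norms are equivalent to
those of $L^2\times H^1$, $H^1\times H^2$ and $H^2\times H^3$, respectively,
and
\[
A\colon\EE\to\HH,\qquad A(v,R)=(-\Ps\Delta v,-\Delta R),
\]
is an isometric isomorphism. For $z=(u,Q)\in\VV$ and $y=(v,R)\in\EE$, both $u$
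and $\Delta R$ vanish on $\p\Omega$. Integration by parts therefore gives
\begin{equation}\label{pivot}
(z,Ay)_\HH=-(u,\Delta v)-(\nabla Q,\nabla\Delta R)=(z,y)_\VV .
\end{equation}
In particular $\EE$ is dense in $\VV$: an element of $\VV$ that is
$\VV$-orthogonal to $\EE$ is $\HH$-orthogonal to $A\EE=\HH$. Finally, we set
\[
X_T=H^1(0,T;\HH)\cap L^2(0,T;\EE),\qquad Z_T=C([0,T];\VV)\cap L^2(0,T;\EE),
\]
and $\|z\|_{Z_T}=\max\{\|z\|_{C([0,T];\VV)},\|z\|_{L^2(0,T;\EE)}\}$.

\subsection{Inequalities and Lions' theorem}
Since $d\leq3$, the embedding $H^1\hookrightarrow L^4$ is compact and
$W^{1,4}\hookrightarrow C(\overline\Omega)$. From
$\|\nabla(fg)\|_{L^2}\leq\|\nabla f\|_{L^4}\|g\|_{L^4}
+\|f\|_{L^\infty}\|\nabla g\|_{L^2}$ we obtain
\begin{equation}\label{product}
\|fg\|_{H^1}\leq C\|f\|_{W^{1,4}}\|g\|_{H^1}.
\end{equation}
The trace of $fg$ is the product of the traces, so $fg\in H^1_0$ if one of the
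factors has zero trace.

For $y=(v,R)\in\EE$, let $q_v\in H^1$ be the function of mean zero with
\begin{equation}\label{pressure}
\Delta v=\Ps\Delta v+\nabla q_v .
\end{equation}
All error terms will be measured in the norm
\[
\|y\|_*=\|v\|_{W^{1,4}}+\|R\|_{W^{2,4}}+\|q_v\|_{L^4},
\]
for which we have the following instance of Ehrling's lemma.

\begin{lemma}\label{ehrling}
For each $\delta>0$ there is $C_\delta$ such that
$\|y\|_*\leq\delta\|y\|_\EE+C_\delta\|y\|_\VV$ for all $y\in\EE$.
\end{lemma}

\begin{proof}
The linear map $y\mapsto(v,R,q_v)$ is bounded from $\EE$ to
$H^2\times H^3\times H^1$, hence compact from $\EE$ to
$W^{1,4}\times W^{2,4}\times L^4$. If the assertion failed, there would be
$y_n$ with $\|y_n\|_\EE=1$ and $\|y_n\|_*>\delta+n\|y_n\|_\VV$. Since
$\|y_n\|_*$ is bounded, $y_n\to0$ in $\VV$, and thus $y_n\rightharpoonup0$ in
$\EE$. Compactness gives $\|y_n\|_*\to0$, a contradiction.
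\end{proof}

The only result on evolution equations that we quote is the following theorem
of J.-L.~Lions; see~\cite[\S\S25--26]{Wloka} and
\cite[Chapter~III, Lemma~1.2]{Temam}.

\begin{prop}\label{lions}
Let $E\hookrightarrow V$ be a dense continuous embedding of separable real
Hilbert spaces, and embed $V$ in $E'$ through the inner product of $V$. Every
$y\in H^1(0,T;E')\cap L^2(0,T;E)$ belongs to $C([0,T];V)$, and $\|y\|_V^2$ is
absolutely continuous with derivative $2\langle\p_ty,y\rangle$. Suppose that
$B\in\mathcal B(E,E')$ satisfies
\[
\langle By,y\rangle\geq\alpha\|y\|_E^2-\beta\|y\|_V^2
\qquad\text{for all }y\in E
\]
with some $\alpha>0$, $\beta\geq0$. Then for all $f\in L^2(0,T;E')$ and
$y_0\in V$ the problem $\p_ty+By=f$, $y(0)=y_0$, has a unique solution in
$H^1(0,T;E')\cap L^2(0,T;E)$.
\end{prop}

\subsection{Two identities}
If $Q$ is a symmetric matrix, then $(QB):C=B:(QC)$ and $(BQ):C=B:(CQ)$.
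Subtracting, we get
\begin{equation}\label{algebra}
[Q,B]:C+[C,Q]:B=0\qquad\text{for all }B,C\in\R^{d\times d}.
\end{equation}
The second identity removes the Helmholtz projection from the coupling term.

\begin{lemma}\label{skew}
If $\Sigma\in H^1_0(\Omega;\R^{d\times d})$ is skew-symmetric and
$v\in H^2(\Omega;\R^d)$, then
\[
(\diverg\Sigma,\Ps\Delta v)=(\p_k\Sigma,\p_kW(v)).
\]
\end{lemma}

\begin{proof}
By density we may assume that $\Sigma$ is smooth with compact support. Skew
symmetry gives $\p_i\p_j\Sigma_{ij}=0$, so $\diverg\Sigma\in L^2_\sigma$ and
$\Ps$ may be omitted. Integrating by parts twice,
\[
(\p_j\Sigma_{ij},\p_k\p_kv_i)=-(\p_j\p_k\Sigma_{ij},\p_kv_i)
=(\p_k\Sigma,\p_k\nabla v).
\]
Only the skew-symmetric part of $\nabla v$ contributes to the last expression.
\end{proof}

\section{Well-posedness of the linearized system}\label{linear}

For $z=(u,Q)\in\VV$ and $y=(v,R)\in\EE$ we define
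\begin{align*}
\cL(z)y&=\begin{pmatrix}
-\Ps\diverg\bigl(\nu(Q)D(v)+[Q,\Delta R]\bigr)\\[2pt]
-\Gamma\lambda\Delta R-[W(v),Q]
\end{pmatrix}+\cK(z)y,\\[4pt]
\cK(z)y&=\begin{pmatrix}
\Ps\diverg\bigl(v\otimes u+\lambda\nabla Q\odot\nabla R\bigr)\\[2pt]
(v\cdot\nabla)Q-\Gamma L_Q(R)
\end{pmatrix},
\end{align*}
where
\[
L_Q(R)=-aR+b\Bigl(\frac{QR+RQ}{2}-\frac1d\tr(QR)\Id\Bigr)-c\tr(Q^2)R .
\]
Note that $L_Q(Q)=L(Q)$.

We check that $\cL(z)\in\mathcal B(\EE,\HH)$. Since $Q\in H^2$, both $Q$ and
$\nu(Q)$ lie in $W^{1,4}$. Using them as the factor $f$ in~\eqref{product}, we
find
\begin{equation}\label{top}
\|\nu(Q)D(v)\|_{H^1}+\|[Q,\Delta R]\|_{H^1}+\|[W(v),Q]\|_{H^1}
\leq C(z)\|y\|_\EE .
\end{equation}
In the remaining terms we take for $f$ a component of $v$, $\nabla R$ or $R$.
The other factor is a component of $u$ or $\nabla Q$, or a polynomial in $Q$,
and so lies in $H^1$. Hence
\begin{equation}\label{low}
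\|v\otimes u\|_{H^1}+\|\nabla Q\odot\nabla R\|_{H^1}
+\|(v\cdot\nabla)Q\|_{H^1}+\|L_Q(R)\|_{H^1}\leq C(z)\|y\|_* .
\end{equation}
Each of $\Delta R$, $[W(v),Q]$, $(v\cdot\nabla)Q$ and $L_Q(R)$ is $\So$-valued.
Each has zero trace, because it contains one of the factors $\Delta R$, $Q$,
$v$, $R$. Since $\|y\|_*\leq C\|y\|_\EE$, we conclude that
$\cL(z)\in\mathcal B(\EE,\HH)$, and moreover
\begin{equation}\label{Kbound}
\|\cK(z)y\|_\HH\leq C(z)\|y\|_* .
\end{equation}

The next inequality is the core of the proof.

\begin{prop}[G{\aa}rding inequality]\label{garding}
For every $z\in\VV$ there are $\alpha>0$ and $\beta\geq0$ such that
\[
(\cL(z)y,Ay)_\HH\geq\alpha\|y\|_\EE^2-\beta\|y\|_\VV^2
\qquad\text{for all }y\in\EE .
\]
\end{prop}

\begin{proof}
Let $z=(u,Q)$ and $y=(v,R)$. We abbreviate $\mu=\nu(Q)$, $W=W(v)$ and
$G=\Delta R$, and let constants depend on $z$. By the definitions,
\[
(\cL(z)y,Ay)_\HH=\mathcal J_1+\mathcal J_2
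+\Gamma\lambda\|\nabla G\|_{L^2}^2+(\cK(z)y,Ay)_\HH,
\]
where
\[
\mathcal J_1=\bigl(\diverg(\mu D(v)),\Ps\Delta v\bigr),\qquad
\mathcal J_2=\bigl(\diverg[Q,G],\Ps\Delta v\bigr)+\bigl(\p_k[W,Q],\p_kG\bigr).
\]

\step{Step 1: The viscous term.}
From $\diverg v=0$ and~\eqref{pressure} we obtain
\[
\diverg(\mu D(v))=\tfrac12\mu\Delta v+D(v)\nabla\mu
=\tfrac12\mu\Ps\Delta v+\tfrac12\nabla(\mu q_v)
-\tfrac12q_v\nabla\mu+D(v)\nabla\mu .
\]
By~\eqref{product} we have $\mu q_v\in H^1$, so its gradient is orthogonal to
$\Ps\Delta v$. The last two terms are bounded in $L^2$ by
$C\|\nabla\mu\|_{L^4}\|y\|_*$. With $\mu_0=\min_{\overline\Omega}\mu>0$ it
follows that
\[
\mathcal J_1\geq\tfrac12\mu_0\|\Ps\Delta v\|_{L^2}^2-C\|y\|_*\|y\|_\EE .
\]

\step{Step 2: The coupling terms.}
The field $[Q,G]$ is skew-symmetric and belongs to $H^1_0$. Lemma~\ref{skew}
and the product rule give
\begin{align*}
\mathcal J_2&=\bigl(\p_k[Q,G],\p_kW\bigr)+\bigl(\p_k[W,Q],\p_kG\bigr)\\
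&=\bigl([Q,\p_kG],\p_kW\bigr)+\bigl([\p_kW,Q],\p_kG\bigr)\\
&\quad+\bigl([\p_kQ,G],\p_kW\bigr)+\bigl([W,\p_kQ],\p_kG\bigr).
\end{align*}
Of these four terms, the first two cancel by~\eqref{algebra} with $B=\p_kG$ and
$C=\p_kW$. Therefore
\[
|\mathcal J_2|\leq C\|\nabla Q\|_{L^4}
\bigl(\|G\|_{L^4}\|\nabla W\|_{L^2}+\|W\|_{L^4}\|\nabla G\|_{L^2}\bigr)
\leq C\|y\|_*\|y\|_\EE .
\]

\step{Step 3: Conclusion.}
Put $2\alpha=\min\{\mu_0/2,\Gamma\lambda\}$. Steps 1 and 2 together
with~\eqref{Kbound} yield
\[
(\cL(z)y,Ay)_\HH\geq2\alpha\|y\|_\EE^2-C\|y\|_*\|y\|_\EE .
\]
By Lemma~\ref{ehrling} and Young's inequality,
$C\|y\|_*\|y\|_\EE\leq\alpha\|y\|_\EE^2+\beta\|y\|_\VV^2$ for a suitable
$\beta$.
\end{proof}

\begin{prop}[Linearized system]\label{linearized}
We have $X_T\subset Z_T$ for all $T>0$. For every $z_0\in\VV$ there is $M>0$
with the following property. If $T\in(0,1]$, $f\in L^2(0,T;\HH)$ and
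$y_0\in\VV$, then
\[
\p_ty+\cL(z_0)y=f,\qquad y(0)=y_0,
\]
has a unique solution $y\in X_T$, and
\begin{equation}\label{maxreg}
\|y\|_{Z_T}\leq M\bigl(\|y_0\|_\VV+\|f\|_{L^2(0,T;\HH)}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Since $A$ is an isometric isomorphism, the pairing
$\langle h,y\rangle=(h,Ay)_\HH$ identifies $\HH$ isometrically with $\EE'$.
By~\eqref{pivot}, the inclusion $\VV\subset\HH$ then becomes the embedding of
$\VV$ in $\EE'$ through the inner product of $\VV$. We may thus apply
Proposition~\ref{lions} with $(E,V,E')=(\EE,\VV,\HH)$ and $B=\cL(z_0)$; the
hypothesis on $B$ is Proposition~\ref{garding}. This gives the inclusion
$X_T\subset Z_T$, existence and uniqueness. It also gives
$\frac{d}{dt}\|y\|_\VV^2=2(f-\cL(z_0)y,Ay)_\HH$, whence
\[
\frac{d}{dt}\|y\|_\VV^2+\alpha\|y\|_\EE^2
\leq2\beta\|y\|_\VV^2+\alpha^{-1}\|f\|_\HH^2 .
\]
As $T\leq1$, Gronwall's inequality implies~\eqref{maxreg} with $M$ depending
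only on $\alpha$ and $\beta$.
\end{proof}

\section{Properties of the nonlinear operator}\label{nonlinear}

Fix $z_0\in\VV$ and put $\cN(z)=(\cL(z_0)-\cL(z))z$. We estimate $\cN$ on the
closed subsets
\[
B_{r,T}=\bigl\{z\in Z_T:\ \|z-z_0\|_{C([0,T];\VV)}\leq r,\
\|z\|_{L^2(0,T;\EE)}\leq r\bigr\}
\]
of $Z_T$.

\begin{prop}\label{nonlinearterms}
There is $K=K(z_0)>0$ such that for all $r\in(0,1]$, $T>0$ and
$z_1,z_2\in B_{r,T}$,
\[
\|\cN(z_1)\|_{L^2(0,T;\HH)}\leq Kr^2,\qquad
\|\cN(z_1)-\cN(z_2)\|_{L^2(0,T;\HH)}\leq2Kr\|z_1-z_2\|_{Z_T}.
\]
\end{prop}

\begin{proof}
We first show that $\cL\colon\VV\to\mathcal B(\EE,\HH)$ is Lipschitz continuous
on bounded sets. By~\eqref{product}, the product $\nu(Q)D(v)$ is a bounded
bilinear $H^1$-valued function of $(\nu(Q),y)\in W^{1,4}\times\EE$. Every other
expression in~\eqref{top} and~\eqref{low} is a sum of bounded multilinear
$H^1$-valued functions of $y\in\EE$ and at most two copies of $z\in\VV$. It
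therefore suffices to see that $Q\mapsto\nu(Q)$ is Lipschitz continuous from
bounded subsets of $W^{1,4}$ to $W^{1,4}$. This follows from the embedding
$W^{1,4}\hookrightarrow L^\infty$, the local Lipschitz continuity of $\nu$ and
$\nu'$, and the formula
\[
\p_k\bigl(\nu(Q_1)-\nu(Q_2)\bigr)
=\nu'(Q_1):\p_k(Q_1-Q_2)+\bigl(\nu'(Q_1)-\nu'(Q_2)\bigr):\p_kQ_2 .
\]

Let $K$ be a Lipschitz constant of $\cL$ on the closed ball of radius $1$ about
$z_0$. For almost every $t$ we have $\|\cN(z_1)\|_\HH\leq Kr\|z_1\|_\EE$, and
the decomposition
\[
\cN(z_1)-\cN(z_2)=\bigl(\cL(z_0)-\cL(z_1)\bigr)(z_1-z_2)
+\bigl(\cL(z_2)-\cL(z_1)\bigr)z_2
\]
shows that
\[
\|\cN(z_1)-\cN(z_2)\|_\HH
\leq Kr\|z_1-z_2\|_\EE+K\|z_1-z_2\|_\VV\|z_2\|_\EE .
\]
Taking norms in $L^2(0,T)$ gives both estimates.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $z_0=(u_0,Q_0)\in\VV$.

\step{Step 1: Reformulation.}
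We claim that $z=(u,Q)$ solves \eqref{system}--\eqref{data} in the
class~\eqref{class} if and only if
\begin{equation}\label{abstract}
z\in X_T,\qquad\p_tz+\cL(z)z=0,\qquad z(0)=z_0 .
\end{equation}
Let $z$ be a solution in the class~\eqref{class}. For almost every $t$ we have
$u(t)\in H^2\cap H^1_{0,\sigma}$, $Q(t)\in H^3\cap H^1_0$ and
\[
\Gamma\lambda\Delta Q=\p_tQ+(u\cdot\nabla)Q-[W(u),Q]-\Gamma L(Q).
\]
Every term on the right belongs to $H^1_0$, by~\eqref{class}
and~\eqref{product}. Hence $z(t)\in\EE$ for almost every $t$, and $z\in X_T$.
Applying $\Ps$ to the first equation of~\eqref{system} and using
$(u\cdot\nabla)u=\diverg(u\otimes u)$, we arrive at~\eqref{abstract}.

Conversely, \eqref{abstract} contains \eqref{data}, \eqref{class} and the last
two equations of~\eqref{system}. Since $z\in Z_T$, the terms of the first
equation other than $\nabla p$ lie in $L^2(0,T;L^2)$ by~\eqref{product}.
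Collected on one side, they are annihilated by $\Ps$. The first equation thus
holds with some $p\in L^2(0,T;H^1)$.

\step{Step 2: The contraction estimate.}
Take $M$ and $K$ from Propositions~\ref{linearized} and~\ref{nonlinearterms},
and set $r=\min\{1,(4MK)^{-1}\}$. For $T\leq1$ and $z\in B_{r,T}$, let
$\Phi(z)\in X_T$ be the solution $y$ of
\[
\p_ty+\cL(z_0)y=\cN(z),\qquad y(0)=z_0 .
\]
An element of $B_{r,T}$ satisfies~\eqref{abstract} exactly when it is a fixed
point of $\Phi$. The two propositions give, for every $T\leq1$ and
$z_1,z_2\in B_{r,T}$,
\begin{equation}\label{contraction}
\|\Phi(z_1)-\Phi(z_2)\|_{Z_T}\leq2MKr\|z_1-z_2\|_{Z_T}
\leq\tfrac12\|z_1-z_2\|_{Z_T}.
\end{equation}

\step{Step 3: Existence.}
Let $\bar z\in X_1$ solve $\p_t\bar z+\cL(z_0)\bar z=0$, $\bar z(0)=z_0$. Since
$\bar z$ is continuous in $\VV$ and square integrable in $\EE$, we can choose
$T\in(0,1]$ so small that $\bar z\in B_{r/2,T}$. For $z\in B_{r,T}$,
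\[
\|\Phi(z)-\bar z\|_{Z_T}\leq M\|\cN(z)\|_{L^2(0,T;\HH)}\leq MKr^2\leq r/4 .
\]
Thus $\Phi$ maps the nonempty complete metric space $B_{r,T}$ into itself.
By~\eqref{contraction} and Banach's theorem it has a fixed point, which
solves~\eqref{abstract}.

\step{Step 4: Uniqueness.}
Let $z_1,z_2$ satisfy~\eqref{abstract} for some $T>0$. Both are continuous in
$\VV$, so there is a largest $t_0\in[0,T]$ such that $z_1=z_2$ on $[0,t_0]$.
Suppose that $t_0<T$. After shifting time and replacing $z_0$ by
$z_1(t_0)\in\VV$, we may assume that $t_0=0$. Let $r$ and $\Phi$ be as in
Step~2 for this initial value. If $T'>0$ is small enough, the restrictions of
$z_1$ and $z_2$ to $[0,T']$ belong to $B_{r,T'}$, and they are fixed points of
$\Phi$. By~\eqref{contraction} they coincide, contrary to the choice of $t_0$.
Hence $z_1=z_2$ on $[0,T]$. By Step~1, this proves uniqueness in the
class~\eqref{class}.\qed

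\end{document}
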